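\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bba}{\mathbb{A}}\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbp}{\mathbb{P}}\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cat}{\mathcal{T}}
\newcommand{\ov}{\overline}\newcommand{\eps}{\varepsilon}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\aut}{Aut}\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\begin{document}
\title[Classification of normal subgroups]{Classification of the normal subgroups of infinite index of the fundamental group of an affine curve in positive characteristic}
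\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $C$ be a smooth connected affine curve over an algebraically closed field $k$ of characteristic $p>0$ and arbitrary cardinality. We classify up to isomorphism all closed normal subgroups of infinite index of $\pi_1(C)$: we give a complete set of invariants and determine which values occur. In particular, if $k$ is countable and $C$ is neither $\bba^1$ nor $\Gm$, these groups are exactly the closed normal subgroups of the free profinite group of countable rank.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and cardinality $m$. Let $C$ be a smooth connected affine curve over $k$ and put $\Pi=\pi_1(C)$. Subgroups of profinite groups are understood to be closed. For countable $k$, \textsc{Pacheco}, \textsc{Stevenson} and \textsc{Zalesskii} \cite[Theorem 1.1]{psz} showed that certain normal subgroups of $\Pi$ are isomorphic to normal subgroups of a free profinite group. Our aim is to determine all normal subgroups of infinite index of $\Pi$ up to isomorphism, for every $k$ and $C$.

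We attach three invariants to such a subgroup $N$.
\begin{itemize}
\item For a finite simple group $S$, the \emph{$S$-rank} $r_S(N)$ is the cardinal $r$ such that $S^r$ is the largest quotient of $N$ which is a direct power of $S$.
\item $\kappa(N)$ is the number of open subgroups of $\Pi$ containing $N$. Thus $\aleph_0\le\kappa(N)\le m$.
\item If $C\cong\bba^1$, resp.\ $C\cong\Gm$, let $\Pi_0$ be the intersection of the fundamental groups of the covers $C\to C$ given by separable additive polynomials, resp.\ by $x\mapsto x^n$ with $p\nmid n$. Then $\Pi/\Pi_0$ is $(\bbz/p\bbz)^m$, resp.\ $\prod_{\ell\ne p}\bbz_\ell$. For all other curves put $\Pi_0=\Pi$. Let $N_0=\Pi_0$ if $\Pi_0\le N$, and $N_0=N$ otherwise. We put $A(N)=N/N_0$.
\end{itemize}

\begin{theorem}\label{main}
Let $N\ne1$ be a normal subgroup of infinite index of $\pi_1(C)$.
\begin{enumerate}
\item $N$ is isomorphic to a normal subgroup of a free profinite group if and only if $\kappa(N)=m$ and $A(N)=1$. The free group can then be taken of rank $m$.
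\item Let $N'\ne1$ be a normal subgroup of infinite index of $\pi_1(C')$, where $C'$ is a smooth connected affine curve over an algebraically closed field of characteristic $p$ and cardinality $m'$. Then $N\cong N'$ if and only if
$$m=m',\quad\kappa(N)=\kappa(N'),\quad A(N)\cong A(N'),\quad r_S(N)=r_S(N')\text{ for all }S.$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{range}
Let $\aleph_0\le\kappa\le m$, and let $f$ be a non-zero function from finite simple groups to cardinals. There is a normal subgroup $N$ of $\pi_1(C)$ with $\kappa(N)=\kappa$, $A(N)=1$ and $r_S(N)=f(S)$ for all $S$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] If $p\nmid|S|$, then $f(S)\le\kappa$, and $f(S)\in\{0,\kappa\}$ when $S$ is cyclic.
\item[(b)] If $p$ divides $|S|$, then $f(S)\le m$, and $f(S)\in\{0,m\}$ when $S$ is cyclic. If moreover $\kappa<m$, then $f(S)=m$.
\item[(c)] If $C$ is $\bba^1$ or $\Gm$, $S$ is non-abelian and $p\nmid|\aut(S)|$, then $f(S)=0$ or $f(S)\ge p$.
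\end{enumerate}
The groups $N$ with $A(N)\ne1$ are the preimages of the non-trivial subgroups of infinite index of $\Pi/\Pi_0$. For them $r_S(N)=m$ if $p$ divides $|S|$, and $r_S(N)=r_S(A(N))$ otherwise.
\end{theorem}

\begin{corollary}\label{same}
Suppose that $k$ is countable and $C$ is neither $\bba^1$ nor $\Gm$. Up to isomorphism, the normal subgroups of infinite index of $\pi_1(C)$ are exactly the normal subgroups of the free profinite group of countable rank.
\end{corollary}

\begin{corollary}\label{free}
Let $N\ne1$ be a normal subgroup of infinite index of $\pi_1(C)$.
\begin{enumerate}
\item $N$ is free if and only if $r_S(N)=m$ for every finite simple group $S$.
\item All proper open subgroups of $N$ are free if and only if $\kappa(N)=m$ and $A(N)=1$.
\end{enumerate}
\end{corollary}

Let us compare these statements with earlier work. Let $P_g(C)$ be the intersection of the fundamental groups of the \'etale $\bbz/p\bbz$-covers of $C$ of genus at least $g$. The theorem of \cite{psz} assumes that $k$ is countable and that $\Pi/N$ has an infinitely generated Sylow $p$-subgroup. Its proof also requires $N\le P_g(C)$ for some $g$, as explained in \cite[\S1]{bk}. \textsc{Kumar} proved that the commutator subgroup of $\Pi$ and the groups $P_g(C)$ are free, first for countable $k$ and then in general \cite{ku1,ku2}. \textsc{Bary-Soroker} and \textsc{Kumar} \cite{bk} proved a diamond theorem for subgroups of $P_g(C)$ when $k$ is countable. All these results concern subgroups of $P_g(C)$, whereas we make no assumption on $N$. Corollary \ref{free} gives a criterion for the question \cite[Question 6.1]{ps} of which normal subgroups are free; the group $\Pi_0$ of $\bba^1$ appears there as a non-free example. The theorem of \cite{psz} also contains an assertion about characteristic subgroups. Example \ref{char} shows that it fails, even inside $P_g(C)$. We do not treat open subgroups of $\Pi$, nor projective curves.

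As in \cite{psz}, embedding problems with quasi-$p$ kernel are handled by the theorem of \textsc{Pop} and \textsc{Harbater}. When the kernel has order prime to $p$, the methods of \cite{bk,hs,ku3} give solutions over suitably chosen covers of $C$. Here the tower of covers is prescribed, so we count the weak solutions over an arbitrary cover. The count uses moving punctures and degenerations, which were applied to such embedding problems by \textsc{Harbater} and \textsc{Stevenson} \cite{hs} and by \textsc{Kumar} \cite{ku3}. \textsc{Melnikov}'s theory of homogeneous groups \cite[Chapter 8]{rz} does not cover the cases $\kappa(N)<m$ and $A(N)\ne1$. We extend his isomorphism criterion by means of \textsc{Haran}'s fundament series \cite{hn2}.

Section 2 contains the profinite group theory and states the key result, Theorem \ref{key}. In Section 3 we count torsors using families of covers. In Section 4 we solve the embedding problems. Section 5 contains the proofs of the results above and two examples.

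\section{Profinite group theory}

\emph{Terminology.} A $p'$-group is a finite group of order prime to $p$. A finite group is \emph{quasi-$p$} if its $p$-subgroups generate it. We write $r_\ell$ for $r_{\bbz/\ell\bbz}$. The intersection of the maximal open normal subgroups of $N$ is $M(N)$, so that $N/M(N)\cong\prod_SS^{r_S(N)}$.

A \emph{finite embedding problem} for $N$ is a pair of epimorphisms
\begin{equation}\label{ep}
\psi:N\onto G,\qquad\alpha:\Gamma\onto G
\end{equation}
with $\Gamma$ finite. Its \emph{kernel} is $H=\Ker(\alpha)$. A \emph{weak solution} is a homomorphism $\lambda:N\to\Gamma$ with $\alpha\lambda=\psi$; it is \emph{proper} if it is onto. Conjugation gives a homomorphism $N\to G\to\out(H)$. We say that a subgroup of $N$ \emph{moves} $H$ if its image in $\out(H)$ is non-trivial.

\subsection{Known results}
The first theorem is due to \textsc{Melnikov} and, for (2), also to \textsc{Lubotzky} and \textsc{van den Dries}. See \cite[\S\S8.6--8.7]{rz}, \cite[Proposition 24.10.3]{fj} and \cite{hn1}.

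\begin{theorem}\label{mel}
\begin{enumerate}
\item Let $F$ be free profinite of infinite rank $m$. A function $f$ from finite simple groups to cardinals $\le m$ has the form $S\mapsto r_S(N)$, with $N$ normal in $F$, if and only if $f(\bbz/\ell\bbz)\in\{0,m\}$ for all primes $\ell$.
\item In a free profinite group of rank at least $2$, every proper open subgroup of a normal subgroup is free.
\end{enumerate}
\end{theorem}

Put $\chi(C)=2-2g-r$ if $C$ has genus $g$ and $r$ points at infinity. For $U$ open in $\Pi$, let $C_U\to C$ be the corresponding cover.

\begin{theorem}\label{known}
\begin{enumerate}
\item $\Pi$ has $m$ open subgroups. It is projective \cite[Proposition 1]{se}, hence so are its subgroups.
\item The maximal pro-$p'$ quotient of $\Pi$ is free pro-$p'$ of rank $1-\chi(C)$, with the usual presentation involving generators of inertia \cite[XIII, 2.12]{sga}.
\item Every finite embedding problem for $\Pi$ with non-trivial quasi-$p$ kernel has $m$ proper solutions \textup{(}\cite[Theorem B]{po}, \cite[Theorem 5.3.4]{ha}; see \cite[Theorem 5.1]{ku1}\textup{)}.
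\end{enumerate}
\end{theorem}

A homomorphism from a subgroup to a finite group extends to an open subgroup \cite[Lemma 8.3.8]{rz}, and two extensions agree on a smaller open subgroup. By (2), a normal subgroup $N$ of infinite index of $\Pi$ therefore satisfies
\begin{equation}\label{upper}
|\Hom(N',H)|\le\kappa(N)\quad\text{for $N'$ open in $N$ and $H$ a $p'$-group.}
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{restrict}
Consider a finite embedding problem for a profinite group $U$ with minimal normal kernel $H$. Let $R$ be a normal subgroup of $U$ which moves $H$. Then every proper solution $\lambda$ satisfies $\lambda(R)\ge H$ and is determined by $\lambda_{|R}$.
\end{lemma}

\begin{proof}
The normal subgroup $\lambda(R)$ of $\Gamma$ does not centralize $H$. By minimality it contains $H$ and has trivial centralizer in $H$. If a solution $\lambda'$ agrees with $\lambda$ on $R$, then $\lambda(u)^{-1}\lambda'(u)$ lies in this centralizer for all $u\in U$.
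\end{proof}

The next lemma is a variant of \textsc{Melnikov}'s construction of normal subgroups with given ranks.

\begin{lemma}\label{suppl}
Let $K_0\le K\le L$ be normal subgroups of $\Pi$ such that $L/K$ is a direct product of finite simple groups. Among the normal subgroups $N$ of $\Pi$ with $K_0\le N$ and $NK=L$ there is a minimal one. It satisfies $r_S(N/K_0)=r_S(L/K)$ for non-abelian $S$, and $r_\ell(N/K_0)=0$ if and only if $r_\ell(L/K)=0$.
\end{lemma}

\begin{proof}
Existence follows from compactness and Zorn's lemma. The group $D=N/K_0M(N)$ maps onto $L/K$. Write $D=D_1\times D_2$, where $D_2$ is the product of the non-abelian simple factors killed in $L/K$ and of the abelian $\ell$-parts with $r_\ell(L/K)=0$, and $D_1$ is the product of the remaining factors. Then $D_1$ is $\Pi$-stable and maps onto $L/K$. Minimality gives $D_2=1$.
\end{proof}

\subsection{An isomorphism criterion}
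Let $K$ be a normal subgroup of a profinite group $N$ and put $B=N/K$. Consider the subgroups $L$ which are maximal among the proper open subgroups of $K$ normal in $N$. Let $K^*$ be their intersection; this is the fundament kernel of \cite{hn2}. Note that $N^*=M(N)$.

If $K/L$ is abelian, it is a simple $B$-module. Otherwise $H=K/L$ is a power of a non-abelian simple group, with an outer action $\rho:B\to\out(H)$ which is transitive on the factors. In that case $N/L\cong B\times_{\out(H)}\aut(H)$. We define the \emph{multiplicities} of $K$ as follows. For a pair $(H,\rho)$, it is the number of $L$ giving a pair isomorphic to $(H,\rho)$. For a finite simple $B$-module $V$, it is the dimension over $\End_B(V)$ of the image of $H^1(N,V)\to\Hom_B(K,V)$.

The following lemma is a special case of the theory in \cite{hn2}. We include the proof.

\begin{lemma}\label{layer}
The group $K/K^*$ is a direct product of finite normal subgroups of $N/K^*$. If $N$ and $N'$ are projective, every isomorphism $N/K\cong N'/K'$ which preserves multiplicities lifts to an isomorphism $N/K^*\cong N'/K'^*$.
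\end{lemma}

\begin{proof}
For each $V$ choose an $\End_B(V)$-basis of $\Hom_B(K,V)$. Let $(L_i)$ consist of the kernels of the basis elements and of all $L$ with $K/L$ non-abelian. If $K/L$ is an $N$-equivariant quotient of a finite product of the $K/L_i$, then either it is one of the non-abelian factors, or it is given by a linear combination of the basis elements involved. By induction on finite subfamilies, $K\to\prod_iK/L_i$ is onto. Its kernel is $K^*$. This proves the first assertion, and shows that $N/K^*$ is the fiber product over $B$ of the groups $N/L_i$.

For $0\ne f\in\Hom_B(K,V)$, the extension $N/\Ker(f)$ of $B$ is determined by the transgression of $f$ in $H^2(B,V)$. Since $H^2(N,V)=0$, transgression is onto. The dimension of its kernel is the multiplicity of $V$. Hence there is a linear isomorphism $\Hom_B(K,V)\cong\Hom_B(K',V)$ compatible with transgression. Using corresponding bases, we obtain fiber products with isomorphic factors.
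\end{proof}

\begin{definition}
Let $\kappa$ and $m$ be infinite cardinals and $K$ a normal subgroup of $N$. The pair $(N,K)$ has \emph{type} $(\kappa,m)$ if $N$ is projective and the following holds. Every problem \eqref{ep} whose kernel $H$ is minimal normal and moved by $K$ has exactly $\kappa$ proper solutions if $p\nmid|H|$, and exactly $m$ otherwise.
\end{definition}

\begin{proposition}\label{criterion}
Let $(N,K)$ and $(N',K')$ have type $(\kappa,m)$. Every isomorphism $N/K^*\cong N'/K'^*$ carrying $K/K^*$ onto $K'/K'^*$ lifts to an isomorphism $N\cong N'$.
\end{proposition}

\begin{proof}
Put $K_0=K$ and $K_{i+1}=K_i^*$. In a finite quotient of $N$ the images of the $K_i$ decrease strictly until they are trivial, so $\bigcap K_i=1$. By Lemma \ref{layer}, induction and passage to the limit, it suffices to show that for $i\ge1$ the multiplicities of $K_i$ depend only on $B=N/K_i$, on $R=K_{i-1}/K_i$ and on $(\kappa,m)$.

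Suppose that $R$ acts trivially on $V$. A cocycle $N\to V$ restricts to an equivariant homomorphism on $K_{i-1}$, so it vanishes on $K_i$. The multiplicity is $0$. Suppose that $\rho(R)=1$. A subgroup $L$ giving $(H,\rho)$ would yield a map $N\to\aut(H)$ sending both $K_{i-1}$ and $K_i$ onto $H$. This contradicts $K_i=K_{i-1}^*$, so the multiplicity is again $0$.

In the remaining cases let $G$ be the image of $B$ in $\aut(V)$, resp.\ $\out(H)$. Let $\Gamma$ be $V\rtimes G$, resp.\ the preimage of $G$ in $\aut(H)$. The resulting problem for $N$ has $\nu$ proper solutions, where $\nu\in\{\kappa,m\}$ depends only on the order of the kernel. By Lemma \ref{layer}, some finite normal subgroup $R_1$ of $B$ moves the kernel.

In the abelian case $V^{R_1}=0$, so $H^1(B,V)$ embeds in $H^1(R_1,V)$ and is finite. The non-proper solutions factor through $G$, so $|H^1(N,V)|=\nu$. Thus the multiplicity is $\nu$. In the non-abelian case, Lemma \ref{restrict} applied to $R_1$ shows that only finitely many proper solutions $\lambda$ factor through $B$. The others map $K_i$ onto $H$, and $\lambda\mapsto K_i\cap\Ker(\lambda)$ maps them, with finite fibers, onto the set of $L$ giving $(H,\rho)$. The multiplicity is again $\nu$.
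\end{proof}

The next theorem, proved in Section 4, shows that $(N,N_0)$ has type $(\kappa(N),m)$.

\begin{theorem}\label{key}
Let $N$ be a normal subgroup of infinite index of $\Pi$, and consider a problem \eqref{ep} with minimal normal kernel $H$.
\begin{enumerate}
\item If $p$ divides $|H|$ and $N$ moves $H$, there are exactly $m$ proper solutions.
\item If $p\nmid|H|$ and $N_0$ moves $H$, there are exactly $\kappa(N)$ proper solutions.
\end{enumerate}
\end{theorem}

\section{Families of covers}

In this section $G$ is a finite group acting on a $p'$-group $H$. We prove the following formula. For an $\bbf_\ell[G]$-module $H$ it is the formula of \textsc{Grothendieck}, \textsc{Ogg} and \textsc{Shafarevich} \cite{ra}, which we shall use.

\begin{proposition}\label{count}
Let $\pi_1(C)\onto G$ be an epimorphism. For each point $x$ at infinity, let $G_x^u$ be its ramification groups in the upper numbering. Then
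$$|Z^1(\pi_1(C),H)|=|H|^{1-\chi(C)}\prod_x\exp\int_0^\infty\log[H:H^{G_x^u}]\,du.$$
\end{proposition}

The strategy is to show that the ratio of the two sides is multiplicative under semistable reduction. We then reduce one curve over $\ov{k(s)}$ at two values of $s$. The given cover appears in the first reduction, and the other components of both reductions are simpler.

\subsection{A geometric translation}
A \emph{$G$-curve} is a smooth affine curve $Y$ over an algebraically closed field, possibly disconnected, with an action of $G$ whose point stabilizers are $p$-groups. It is \emph{free} if every element fixing a point acts trivially on its component. The field has characteristic $p$, except in two places where it has characteristic $0$ and the action is faithful. An \emph{end} of $Y$ is a $G$-orbit of points of $\ov Y\setminus Y$, where $\ov Y$ is the smooth compactification.

Let $\cat(Y)$ be the groupoid of $G$-equivariant $H$-torsors on $Y$. For an end $x$, let $\cat(x)$ be the same groupoid for the punctured formal discs at $x$. These groupoids have finitely many isomorphism classes and do not change under extension of the algebraically closed field, since $H$ is a $p'$-group \cite[XIII]{sga}. The \emph{mass} of such a groupoid is $\sum_T|\aut(T)|^{-1}$, summed over the isomorphism classes. Let $z(Y)$ be the mass of $\cat(Y)$. For a connected \'etale $G$-cover $Y\to C$ we have $z(Y)=|Z^1(\pi_1(C),H)|/|H|$.

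Two rules reduce free $G$-curves to this case. First, $\cat(Y)$ is the product, over the orbits of components, of the groupoids attached to one component and its stabilizer. Second, if $Y$ is connected and $P$ is the kernel of the action, we may replace $(G,H)$ by $(G/P,H^P)$. Indeed, the $p$-group $P$ has a fixed point in every fiber of a torsor $T$, so $T\mapsto T^P$ is an equivalence.

The groupoid $\cat(x)$ has mass $1$. In characteristic $p$ it is given by the cocycles of an extension of $\prod_{\ell\ne p}\bbz_\ell$ by a pro-$p$ group $Q$. There are $[H:H^Q]$ cocycles on $Q$, and each has $|H^Q|$ extensions. In characteristic $0$ the group is $\hat\bbz$, which has $|H|$ cocycles. Thus the isomorphism classes in $\cat(x)$ form a finite probability space $B_x$.

For $b=(b_x)\in\prod_xB_x$, let $d_Y(b)$ be the mass of the groupoid of objects $T$ of $\cat(Y)$ equipped with isomorphisms from $T_{|x}$ to fixed representatives of the $b_x$. Then $z(Y)=\int d_Y(b)\,db$. We call an end $x$ \emph{absorbing} if $\int d_Y\,db_x$ is a constant function of the other variables. The constant is then $z(Y)$.

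\subsection{Specialization}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field of characteristic $p$. Let $Y$ be a $G$-curve over an algebraic closure of its fraction field. After extending $R$, the curve $\ov Y$ has a semistable model with an action of $G$, in which the points of $\ov Y\setminus Y$ extend to disjoint sections through the smooth locus. It can be chosen to dominate any given model \cite{li}. Blowing up the nodes, we may assume that the two branches at a node lie on components in different orbits.

The \emph{reduction} $Y_0$ is the closed fiber with the nodes and the marked points removed. If $Y$ is free, then $Y_0$ is a free $G$-curve. To see this, let $g$ fix a point of $Y_0$ with complete local ring $R[[t]]$. If $g(t)-t$ has non-zero reduction, Weierstrass preparation gives an isolated fixed point of $g$ on $Y$, which is excluded. So $g$ acts trivially on the component. Averaging $t$ shows that the $p'$-part of $g$ acts trivially on $R[[t]]$, hence is $1$.

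We use the specialization theorem for $p'$-covers of semistable curves in the following form (\cite{sa}, \cite[\S\S3--4]{acv}).

\begin{theorem}\label{special}
Each orbit of nodes gives two ends $x',x''$ of $Y_0$ and an equivalence $\cat(x')\simeq\cat(x'')$. The other ends of $Y_0$ correspond to those of $Y$, with equivalent groupoids. Compatibly with restriction to these ends, $\cat(Y)$ is equivalent to the groupoid of objects $T$ of $\cat(Y_0)$ equipped with an isomorphism $T_{|x'}\cong T_{|x''}$ for each orbit of nodes.
\end{theorem}

The references treat $G=1$. The equivariant statement follows because the equivalence is canonical. Explicitly, after extending $R$, give the model its structure of twisted curve with stabilizers $\mu_{|H|}$ at the nodes and markings. The group $G$ acts on this stack. All the equivalences are then given by restriction: to the geometric generic fiber, the closed fiber, its components, their punctured discs and the residual gerbes. Hence they pass to $G$-equivariant objects.

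Taking masses, we obtain
\begin{equation}\label{glue}
d_Y(b)=\int\prod_vd_{Y_v}\,dc.
\end{equation}
Here $Y_v$ runs over the orbits of components of $Y_0$. There is one variable of integration for each orbit of nodes, and it occurs in two of the factors.

\subsection{Adding a puncture}
For a finite subgroup $V$ of $(k,+)$, let $Y_V=\bba^1\setminus V$, with $G=V$ acting by translations.

\begin{lemma}\label{line}
The end $V$ of $Y_V$ is absorbing, and $z(Y_V)=[H:H^V]$.
\end{lemma}

\begin{proof}
The case $V=0$ is clear. If $|V|=p$, we may assume $V=\bbf_p$. Lift the action to $W(k)[\zeta_p]$ by $w\mapsto\zeta_pw+1$, and remove the orbit of $0$ from the affine line. The equivariant fundamental group of the geometric generic fiber is the profinite completion of $\bbz/p\bbz*\bbz$, with the second factor generated by a loop around $\infty$. A cocycle consists of one of the $[H:H^V]$ cocycles of $\bbz/p\bbz$ and an arbitrary value on that loop. The reduction is $Y_V$, so the assertion follows from \eqref{glue}.

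In general write $V=V'\oplus\bbf_pa$. Over $\ov{k(s)}$ consider the curve attached to $V'\oplus\bbf_psa$. Its reduction at $s=1$ is $Y_V$. Its reduction at $s=\infty$ consists of $Y_{\bbf_pa}$, on which $V'$ acts trivially, and an orbit of copies of $Y_{V'}$ attached by their points $\infty$ to the points of $\bbf_pa$. Integrate \eqref{glue} first over the finite end and then over the node. By induction we get the constant $[H:H^{V'}][H^{V'}:H^V]$.
\end{proof}

\begin{lemma}\label{puncture}
Let $Y$ be a connected free $G$-curve over $k$ with faithful action. Every end of $Y$ is absorbing, and $z(Y\setminus Gy)=|H|\,z(Y)$ for every $y\in Y(k)$.
\end{lemma}

\begin{proof}
Let $\Omega=\ov{k(Y)}$, let $\eta\in Y(\Omega)$ be the generic point and put $Y'=Y_\Omega\setminus G\eta$. Let $\xi$ be a point of an end $x$, with inertia group $I$, wild inertia group $P$ and uniformizer $t$. We reduce $Y'$ at the place of $k(Y)$ defined by $\xi$. The marked points in the residue disc of $\xi$ are $0$ and $t_\sigma=t(\sigma\eta)$ for $\sigma\in I$. Separating them attaches a tree of lines to $\ov Y$ at $\xi$, and the conjugate trees at the conjugates of $\xi$.

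The first line of the tree has coordinate $t/t_1$. It contributes $\Gm\setminus\mu_e$, with $I$ acting through $I/P=\mu_e$. Apply Theorem \ref{known}(2) to the quotient $\bbp^1\setminus\{0,1,\infty\}$. It shows that the end $\mu_e$ is absorbing and that the mass is $|H^P|$.

Up to conjugacy, the other lines correspond to the closed discs $D_1\supset\dots\supset D_n$ around $t_1$ whose radii are the distinct numbers $|t_\sigma-t_1|$ with $1\ne\sigma\in P$. Let $P=P_1\supset\dots\supset P_n$ be their stabilizers, and put $P_{n+1}=1$. The $p$-group $P_j$ acts on the reduction of $D_j$ by translations. It is transitive on the residue classes containing marked points, and its kernel is $P_{j+1}$. So this line contributes a curve $Y_V$ with $V\cong P_j/P_{j+1}$, of mass $[H^{P_{j+1}}:H^{P_j}]$.

Integrate \eqref{glue} over the end $G\eta$, and then successively over the nodes leading back to $\xi$. By Lemma \ref{line} the masses multiply to $|H|$, and we get
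$$\int d_{Y'}\,db_{G\eta}=|H|\int d_Y\,db_x.$$
So the left side does not depend on the variable $b_x$. This holds for every $x$, hence the left side is constant. Therefore every end of $Y$ is absorbing and $z(Y')=|H|z(Y)$. Finally, the reduction of $Y'$ at the place $y$ is $Y\setminus Gy$.
\end{proof}

\subsection{A multiplicative invariant}
For a connected \'etale $G$-cover $Y\to C$, let $e(Y)$ be the right side of Proposition \ref{count} divided by $|H|$. In characteristic $0$ the integrals are zero. Extend $e$ to free $G$-curves by the two rules given for $z$, and put $\eps(Y)=z(Y)/e(Y)>0$. We must show that $\eps=1$. By Lemma \ref{puncture}, removing orbits from $Y$ does not change $\eps(Y)$ in characteristic $p$. By Lemma \ref{line}, $\eps(Y_V)=1$, since the only jump at $\infty$ is $u=1$.

\begin{lemma}\label{mult}
If $Y$ is a free $G$-curve with reduction $Y_0$, then $\eps(Y)=\eps(Y_0)$.
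\end{lemma}

\begin{proof}
We may assume that $Y/G$ is connected. Order the orbits $Y_v$ so that the first carries a marked point and each later one meets an earlier one. Integrate \eqref{glue} over that marked end, then over a node joining the second orbit to the first, and so on. At each step the variable occurs in only one remaining factor, and that end is absorbing. Hence $z(Y)=\prod_vz(Y_v)=z(Y_0)$.

Fix a prime $\ell\ne p$. We claim that there are finitely many $\bbf_\ell[G]$-modules $M_j$ and real numbers $c_j$ such that
\begin{equation}\label{wie}
\log|H^Q|=\sum_jc_j\log|M_j^Q|\quad\text{for all $p$-subgroups }Q\le G.
\end{equation}
This is a form of \textsc{Wielandt}'s fixed point formula \cite{wi}. The number $\log e(Y)$ is a linear combination of the $\log|H^Q|$, with coefficients independent of $H$. Also $e=z$ for the modules $M_j$. So \eqref{wie} gives $e(Y;H)=\prod_jz(Y;M_j)^{c_j}$, and likewise for $Y_0$. The lemma then follows from the first paragraph.

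To prove \eqref{wie}, let $H_q$ be a Sylow $q$-subgroup of $H$ and $\tilde G$ its normalizer in $H\rtimes G$. By the Frattini argument, $\tilde G\to G$ is onto with $p'$-kernel. Thus $Q$ lifts to a $p$-subgroup $\tilde Q$ of $\tilde G$, unique up to conjugation by the kernel, and $\tilde Q$ is $H$-conjugate to $Q$. Let $M$ be the sum of the factors of the Frattini series of $H_q$. By coprime action \cite[\S3E]{is}, the $q$-part of $|H^Q|$ is $|H_q^{\tilde Q}|=|M^{\tilde Q}|$. Moreover $\dim M^{\tilde Q}$ is the mean over $\tilde Q$ of the Brauer character of $M$. On $p$-elements this character descends to a class function on $G$, which we extend by zero.

Sum these functions over $q$ with weights $\log q$, and average over the generators of each cyclic subgroup. We get a real class function whose mean over each $Q$ is $\log|H^Q|$, and whose value at $g$ depends only on $\langle g\rangle$. By \textsc{Artin}'s induction theorem it is a real combination of permutation characters. The corresponding permutation modules satisfy \eqref{wie}.
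\end{proof}

\subsection{Proof of Proposition \ref{count}}
We write $\eps(L)$ for $\eps(Y)$ when $L$ is the algebra of rational functions on $Y$. We use induction on $|G|$, for all $H$ at once. We may assume that $L/F$ is a Galois extension of function fields over $k$ with group $G$.

Put $\Omega=\ov{k(s)}$; a subscript $\Omega$ denotes extension of constants. A component of a reduction is \emph{full} if $G$ stabilizes it and acts faithfully on it. By induction, only full components contribute in Lemma \ref{mult}.

Components correspond to valuations with transcendental residue extension. For a constant projective curve $W_\Omega$, these are the Gauss valuation, with residue field $k(W)$, and the valuations of closed discs inside the residue disc of some $\xi\in W(k)$. We always choose models containing the components above the Gauss valuation. Suppose that a finite group of automorphisms of $W$ stabilizes such a closed disc. It then fixes $\xi$ and acts on a uniformizer by $t\mapsto\zeta_\sigma t+O(t^2)$. If the disc contains $\xi$, then $\sigma$ acts on its reduction by $\zeta_\sigma$. If not, all $\zeta_\sigma$ equal $1$. Hence:
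\begin{itemize}
\item[$(*)$] If the action on the reduction of the disc is faithful, then either the disc contains $\xi$ and the group is a $p'$-group, or the disc contains no point of $W(k)$ and the group is a $p$-group acting by translations.
\end{itemize}

\emph{Step 1: $G$ is a $p'$-group.} Cocycles are lifts to the $p'$-group $H\rtimes G$, so Theorem \ref{known}(2) gives $\eps(L)=1$.

\emph{Step 2: $|G|=p$.} By \cite{oss}, the curve $\ov Y$ lifts with its action to a smooth projective curve in characteristic $0$. A free affine part of the geometric generic fiber has $\eps=1$, because its quotient has a free fundamental group. Its reduction consists of an open part of $\ov Y$ and of rational curves. The stabilizers of the latter act trivially or by translations, so these curves have $\eps=1$. Thus $\eps(L)=1$.

\smallskip
In Steps 3 and 4, $G$ is a $p$-group of order greater than $p$. Let $Z$ be a central subgroup of order $p$ and $E=L^Z$. Write $L=E(y)$ with $y^p-y=h\in E$. Since $Z$ is central, $c_\sigma=\sigma(y)-y$ lies in $E$ for all $\sigma\in G$. For $a\in F$, the formulas $\sigma(y)=y+c_\sigma$ make
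$$L_a=E[y]/(y^p-y-h-a)$$
a $G$-Galois algebra over $F$. In the same way we define $L_{sa}$ over $F_\Omega$.

A polynomial is \emph{reduced} if none of its exponents is divisible by $p$. Modulo elements $g^p-g$, every polynomial over an algebraically closed field has a unique reduced form. The same holds for a convergent power series on the closed unit disc, since a series of norm less than $1$ has the form $g^p-g$. If the reduced form has norm at most $1$, its reduction defines the residual Artin--Schreier cover. If the norm exceeds $1$, the residue extension is purely inseparable, and $Z$ acts trivially on it.

\emph{Step 3: $E=k(w)$, the group $V=G/Z$ acts by translations, and $h\in k[w]$.} Put $q=|V|$ and $x=\phi(w)=\prod_{v\in V}(w-v)$, so that $F=k(x)$. Two homomorphisms $\pi_1(\bba^1)\to G$ which agree modulo $Z$ differ by a character. So the $L_a$, with $a\in k[x]$ reduced, are all the $G$-Galois algebras \'etale over $\bba^1$ with $Z$-invariants $E$. We prove that all of them have $\eps=1$. Replacing $L$ by one of them, we may assume that $h$ is reduced and that its degree $d\ge0$ is as small as possible (with $d=0$ for $h=0$).

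In a reduction of $L_{sa}$, a full component lies over a disc $|w-w_0|\le1$, since these are the only discs on whose reduction $V$ acts faithfully. In the coordinate $w-w_0$ it is again one of the $L_{a'}$. Let $a\ne0$ have degree $n$. There are three cases.

(i) $n\ge2$ and $q(n-1)\ge d$. Reduce at $s=1$ or $s=\infty$, and let $|w_0|>1$. Put $x_0=\phi(w_0)$. Apart from its constant term, the polynomial
$$h(w_0+t)+s\,a\bigl(x_0+\phi(t)\bigr)$$
is dominated by $s\,\frac{da}{dx}(x_0)\,\phi(t)$. Indeed, this term has norm $|s||w_0|^{q(n-1)}$, which exceeds $1$, $|w_0|^{d-1}$ and $|s||x_0|^{n-2}$. Since $\phi(t)$ is not a $p$-th power, the residue extension is inseparable, and there is no full component over this disc. Over the Gauss valuation we get $L_a$ at $s=1$. At $s=\infty$ we get an inseparable extension, since $a(\phi(w))$ is not a $p$-th power. Hence $\eps(L_a)=\eps(L_{sa})=1$.

(ii) $q(n-1)<d$. The reduced form of $s\,a(\phi(w))$ has degree at most $q(n-1)+1$. For exponents prime to $p$ this is seen by differentiating. The other exponents drop to at most $qn/p\le q(n-1)$ if $n\ge2$, and to $1$ if $n=1$. So the reduced form of $h+s\,a(\phi(w))$ has degree at most $d$. By minimality its specializations at $s=0$ and $s=1$ have degree exactly $d$. The curve therefore has good reduction at both places, and $\eps(L_a)=\eps(L_{sa})=\eps(L)$.

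(iii) $n=1$ and $d=0$. Either $L_a$ is not a field, or it is the function field of a line on which $G$ acts by translations. So $\eps(L_a)=1$.

Thus $\eps(L_a)\in\{1,\eps(L)\}$ for every $a$. Now take $a$ as in (i) and reduce $L_{sa}$ at $s=0$. The Gauss valuation contributes $L$, and every other full component is some $L_{a'}$. Hence $1=\eps(L_{sa})=\eps(L)^j$ for some $j\ge1$, and $\eps(L)=1$.

\emph{Step 4: $G$ is any $p$-group.} Choose $a\in F$ which is not a $p$-th power; it is not one in $E$ either. Over the Gauss valuation, $L_{sa}$ reduces to $L$ at $s=0$ and to an inseparable extension of $E$ at $s=\infty$. Apply $(*)$ to $G/Z$ acting on $E$. At either place, any other full component lies over a disc without constant points, on whose reduction $G/Z$ acts by translations. The function $h+sa$ is holomorphic on this disc, so the component is of the kind treated in Step 3. Hence $\eps(L)=\eps(L_{sa})=1$.

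\emph{Step 5: $G$ has a quotient of prime order $\ell\ne p$.} We may assume that $p$ divides $|G|$. Let $F(b^{1/\ell})\subset L$ correspond to the quotient, and put $L'=L_\Omega[T]/(T^\ell-1-sb)$, with $G$ fixing $T$. Over the Gauss valuation it reduces to $\ell$ copies of $L$ at $s=0$. At $s=\infty$ it reduces to $L\otimes_FF(b^{1/\ell})$, which has no full component.

Another full component would lie over a $G$-stable disc of $\ov Y_\Omega$. The kernel of the action on the reduction of that disc is a $p$-group. It acts faithfully on a residue extension of degree $1$ or $\ell$, so it is trivial. This contradicts $(*)$. Therefore $\eps(L)^\ell=\eps(L')=1$.

\emph{Step 6: the remaining groups.} An inertia group is an extension of a cyclic $p'$-group by a $p$-group. So $G$ now fixes no point of $\ov Y$, and full components can lie only over the Gauss valuation. Let $\Phi_1\in F[T]$ be the minimal polynomial of a generator of $L/F$. Let $\Phi_0\in k[T]$ be monic and separable of degree $|G|$. Put $L'=L_\Omega[T]/(\Phi_0+s\Phi_1)$. Over the Gauss valuation it reduces to $|G|$ copies of $L$ at $s=0$, and to the split algebra $L\otimes_FL$ at $s=\infty$. Hence $\eps(L)^{|G|}=\eps(L')=1$. \qed

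\section{Solving the embedding problem \eqref{ep}}

Throughout this section $N$ is a normal subgroup of infinite index of $\Pi$. We extend $\psi$ to a homomorphism $\varphi$ on an open subgroup of $\Pi$. The letter $U$ denotes open normal subgroups of $\Pi$ containing $N$, small enough for $\varphi$ to be defined.

\subsection{Description of the towers}
Let $I_x^u\le\Pi$ be the ramification groups at a point $x$ at infinity.

\begin{lemma}\label{tower}
\begin{enumerate}
\item Put $c=1$ if $C=\bba^1$ and $c=0$ if $C=\Gm$. Then $\Pi_0$ is the normal closure of the groups $I_x^u$ with $u>c$. In particular it has no non-trivial $p'$-quotient.
\item For any $C$, if $\Pi_0\not\le N$, then $\chi(C_U)\to-\infty$ as $U$ decreases to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tame covers of $\Gm$ are the Kummer covers. A non-trivial additive cover of $\bba^1$ has the single jump $1$. Conversely, consider a Galois cover of $\bba^1$ of genus $g$, with group $G\ne1$ and inertia group $I$. It is wild. Let $i\ge1$ and $u$ be its last lower and upper jumps. The Riemann--Hurwitz formula reads
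$$2g-2=|G|(u-1)-[G:I](1+i).$$
If $u\le1$, this forces $g=0$, $G=I$ and $i=u=1$. So $G$ is a $p$-group of translations of a line, and the cover is additive.

(2) We have $\chi(C_{U'})\le[U:U']\chi(C_U)$ for $U'\le U$, so it suffices to find one negative value. Otherwise each $C_U$ is $\bba^1$ or $\Gm$. A finite group acting freely on these curves acts by translations, resp.\ by roots of unity. So $C$ is $\bba^1$ or $\Gm$ and $\Pi_0\le N$.
\end{proof}

\subsection{The case where $H$ has order prime to $p$}

\begin{proposition}\label{exist}
Suppose that the kernel $H$ of \eqref{ep} is a $p'$-group, and that every normal subgroup of $\Gamma$ with image $\psi(N_0)$ contains $H$. Then \eqref{ep} has a proper solution.
\end{proposition}

\begin{proof}
It suffices to find a proper solution $\lambda$ on some $U$. For then $\lambda(N_0)$ is normal in $\Gamma$, so it contains $H$, and $\lambda(N)=\Gamma$.

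Let $\Delta\le\Gamma$ satisfy $\alpha(\Delta)=G$, and let $t(U,\Delta)$ be the number of weak solutions $U\to\Delta$. For a $p$-subgroup $Q$ of $G$, let $n_\Delta(Q)$ be the number of $p$-subgroups $\tilde Q$ of $\Delta$ with image $Q$. By Sylow's theorem it is the index in $H\cap\Delta$ of the centralizer of any such $\tilde Q$. Since $U$ is projective, there is a weak solution $U\to\Delta$, and the others correspond to cocycles with values in $H\cap\Delta$. Proposition \ref{count} gives
\begin{equation}\label{ratio}
\log\frac{t(U,\Gamma)}{t(U,\Delta)}=(1-\chi(C_U))\log[\Gamma:\Delta]+\sum_y\int_0^\infty\log\frac{n_\Gamma(G_y^v)}{n_\Delta(G_y^v)}\,dv,
\end{equation}
where $y$ runs over the points at infinity of $C_U$. All terms are non-negative. It suffices to show that \eqref{ratio} tends to infinity for each $\Delta\ne\Gamma$ as $U$ decreases to $N$. If $\Pi_0\not\le N$, this follows from Lemma \ref{tower}(2).

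Suppose that $\Pi_0\le N$, and put $n=[\Pi:U]$. The cover $C_U\to C$ is totally ramified at infinity, with Herbrand function $u\mapsto c+n(u-c)$ for $u\ge c$. So \eqref{ratio} is at least
$$n\sum_x\int_c^\infty\log\frac{n_\Gamma(\varphi(I_x^u))}{n_\Delta(\varphi(I_x^u))}\,du.$$
We must show that this sum is not zero. The integrands are left continuous step functions. If the sum vanished, $\Delta$ would contain all $p$-subgroups of $\Gamma$ lifting one of the $\varphi(I_x^u)$ with $u>c$. The set of these lifts is stable under conjugation by $H$. So their $\Delta$-conjugates generate a subgroup $\Lambda\le\Delta$ which is normal in $\Gamma=\Delta H$. By total ramification and Lemma \ref{tower}(1), the $U$-conjugates of these $I_x^u$ generate $\Pi_0$. Hence $\alpha(\Lambda)=\psi(N_0)$. Then $H\le\Lambda$ and $\Delta=\Gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}(2)]
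Put $\kappa=\kappa(N)$. Every solution extends to some $U$, and $t(U,\Gamma)$ is finite. So there are at most $\kappa$ solutions.

For a finite set $J$, let $\Gamma_J$ be the fiber product over $G$ of copies of $\Gamma$ indexed by $J$. A normal subgroup of $\Gamma_J$ whose image contains $\psi(N_0)$ centralizes none of the factors of $H^J$. These factors are minimal normal, so it contains $H^J$. By Proposition \ref{exist} there is a proper solution $N\onto\Gamma_J$, and its coordinates are $|J|$ distinct proper solutions of \eqref{ep}. This settles the case $\kappa=\aleph_0$.

Suppose that $\kappa>\aleph_0$ and that there are fewer than $\kappa$ proper solutions. They all extend to solutions on a group $N_1$ which is an intersection of fewer than $\kappa$ of the groups $U$. We may assume that $N_1$ has infinite index, and that it contains $\Pi_0$ only if $N$ does. Then $N_0\le(N_1)_0$. Also $N_1\ne N$, since $\kappa(N_1)<\kappa$. Let $J=N_1/N_2$ be a non-trivial finite quotient of $N_1/N$, and consider the problem
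$$N_1\onto G\times J,\qquad\Gamma_J\rtimes J\onto G\times J,$$
where $J$ permutes the coordinates regularly. By the previous paragraph it satisfies the hypothesis of Proposition \ref{exist}. A proper solution maps $N_2$ onto $\Gamma_J$. One coordinate gives a proper solution $\lambda:N_2\onto\Gamma$ whose kernel is not normal in $N_1$.

By Lemma \ref{restrict}, $\lambda_{|N}$ is a proper solution of \eqref{ep}. So it extends to a solution $\lambda'$ on $N_1$, and $\lambda'_{|N_2}=\lambda$ by the same lemma. Then $\Ker(\lambda)=N_2\cap\Ker(\lambda')$ is normal in $N_1$, a contradiction.
\end{proof}

\subsection{The case where $p$ divides $|H|$}
Here the minimal normal subgroup $H$ is quasi-$p$. By Theorem \ref{known}(3) there are $m$ proper solutions on $U$. By Lemma \ref{restrict} they restrict to $m$ distinct proper solutions on $N$. There are no more, since $N$ has at most $m$ open subgroups. This completes the proof of Theorem \ref{key}. \qed

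\section{Proofs of Theorems \ref{main} and \ref{range} and group theoretic consequences}

Let $N\ne1$ be a normal subgroup of infinite index of $\Pi$.

\begin{lemma}\label{abelian}
We have $r_p(N)\in\{0,m\}$. If $A(N)=1$, then $r_\ell(N)\in\{0,\kappa(N)\}$ for every prime $\ell\ne p$.
\end{lemma}

\begin{proof}
Let $\ell$ be any prime. Put $\nu=m$ if $\ell=p$; otherwise put $\nu=\kappa(N)$ and assume $A(N)=1$. By \eqref{upper} and Theorem \ref{known}(1), $r_\ell(N)\le\nu$. Suppose that $0<r_\ell(N)<\nu$. All homomorphisms $N\to\bbz/\ell\bbz$ extend to a group $N_1\ge N$ which is an intersection of fewer than $\nu$ open normal subgroups of $\Pi$.

We claim that $N_2/N$ has no quotient of order $\ell$ whenever $N\le N_2\le N_1$. Otherwise there is an epimorphism $N_2\onto(\bbz/\ell\bbz)^2$ mapping $N$ onto the first factor. Augmentation and projection define a Frattini cover
$$\bbf_\ell[\bbz/\ell\bbz]\rtimes\bbz/\ell\bbz\onto(\bbz/\ell\bbz)^2,$$
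and the epimorphism lifts to it by projectivity. The image of $N$ is an ideal of the local ring $\bbf_\ell[\bbz/\ell\bbz]$ which is not contained in the maximal ideal. So it is the whole ring. Thus $N_2$ acts non-trivially on $\Hom(N,\bbz/\ell\bbz)$, contrary to the choice of $N_1$. This proves the claim, and shows that $r_\ell(N_2)\le r_\ell(N)<\nu$.

If $\ell=p$, this is impossible, since fewer than $m$ of the $m$ characters $\Pi\to\bbz/p\bbz$ vanish on $N_1$. Let $\ell\ne p$. By Lemma \ref{tower}(1) we have $N\ne\Pi_0$, so $\Pi_0\not\le N$. If $\nu=\aleph_0$, then $N_1$ is open. The numbers $r_\ell(U)=1-\chi(C_U)$ for open $U$ between $N$ and $N_1$ are unbounded, a contradiction.

If $\nu>\aleph_0$, we may assume that $N_1$ has infinite index and does not contain $\Pi_0$. Let $J=N_1/N_2$ be a non-trivial finite quotient of $N_1/N$. By the claim it is not an $\ell$-group, so it has a non-trivial simple module $V$ over $\bbf_\ell$. Theorem \ref{key} gives $N_1\onto V\rtimes J$, mapping $N_2$ onto $V$. By the claim, $N$ also maps onto $V$. Again $N_1$ acts non-trivially on $\Hom(N,\bbz/\ell\bbz)$, a contradiction.
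\end{proof}

\begin{lemma}\label{intrinsic}
The group $N$ has $m$ open subgroups and is not finitely generated. Let $W$ be a proper open normal subgroup of $N$, and $\ell$ a prime not dividing $p[N:W]$. Then $r_\ell(W)\le1$ if $N_0\le W$, and $r_\ell(W)=\kappa(N)$ otherwise.
\end{lemma}

\begin{proof}
Put $G=N/W$, and let $T$ be a non-abelian simple group of order divisible by $p$. By Theorem \ref{key}(1), $N$ has $m$ epimorphisms onto the regular wreath product $T\wr G$. This gives the first assertion. If $N_0\le W$, then $N_0=\Pi_0$, and $r_\ell(W)=r_\ell(W/\Pi_0)\le1$ by Lemma \ref{tower}(1). Otherwise choose a simple $\bbf_\ell[G]$-module $V$ on which $N_0$ acts non-trivially. By Theorem \ref{key}(2), $H^1(N,V)$ has cardinality $\kappa(N)$. It embeds in $\Hom(W,V)$, and we conclude by \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(2) By Lemma \ref{intrinsic}, the profinite group $N$ determines $m$, $\kappa(N)$ and $N_0$. So the conditions are necessary. Suppose that they hold. By Theorem \ref{key}, the pairs $(N,N_0)$ and $(N',N'_0)$ have the same type. If $A(N)=1$, the ranks give $N/M(N)\cong N'/M(N')$, and Proposition \ref{criterion} applies.

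Let $B=A(N)\ne1$, so that $N_0=\Pi_0$ and $B$ is abelian. By Lemma \ref{layer} and Proposition \ref{criterion}, it suffices to show that the multiplicities of $\Pi_0$ in $N$ are $0$ for kernels of order prime to $p$, and $m$ for all others. The first statement follows from Lemma \ref{tower}(1). For the second there are three cases.

For a non-trivial simple $\bbf_p[B]$-module $V$, we have $H^1(B,V)=0$ since $B$ is abelian, and $|H^1(N,V)|=m$ by Theorem \ref{key}(1). For $V=\bbf_p$, the characters of $\Pi$ defined by $y^p-y=ax^{p+1}$, with $a\in k$, have distinct restrictions to $\Pi_0$. For a pair $(H,\rho)$, there are $m$ lifts $N\to\aut(H)$ of $\rho$ whose image contains $H$. This follows from Theorem \ref{key}(1) if $\rho\ne1$. If $\rho=1$, then $H$ is simple and we restrict the $m$ epimorphisms $\Pi\onto H$. All these lifts map $\Pi_0$ onto $H$, because $B$ is abelian. So the multiplicity is $m$ in each case.

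(1) Suppose that $N$ is normal in a free profinite group. Its proper open subgroups are free by Theorem \ref{mel}(2), and they have rank $m$ by Lemma \ref{intrinsic}. The same lemma then gives $\kappa(N)=m$ and $N_0=N$.

Conversely, let $\kappa(N)=m$ and $A(N)=1$. By Lemma \ref{abelian} and Theorem \ref{mel}(1), the free profinite group $F$ of rank $m$ has a normal subgroup $N'$ with the same ranks as $N$. The pair $(N',N')$ has type $(m,m)$. Indeed, a finite embedding problem with non-trivial kernel extends to an open subgroup of $F$. That subgroup is free of rank $m$, so it has $m$ proper solutions, and we restrict them by Lemma \ref{restrict}. Now $N\cong N'$ by Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
The assertions about $A(N)\ne1$ follow from Lemma \ref{tower}(1) and the preceding proof.

\emph{Necessity.} Condition (a) and the first part of (b) follow from \eqref{upper} and Lemma \ref{abelian}. Let $\kappa<m$ and let $p$ divide $|S|$. At most $\kappa$ of the $m$ epimorphisms $\Pi\onto S$ kill $N$. This gives $r_S(N)=m$ for cyclic $S$. It does so for non-abelian $S$ too, since the other epimorphisms map $N$ onto $S$ and are determined by their restrictions. For (c), suppose that $0<n=r_S(N)<p$. The action of $\Pi$ on the quotient $S^n$ of $N$ has non-abelian image in the $p'$-group $\aut(S^n)$. But the $p'$-quotients of $\pi_1(\bba^1)$ and $\pi_1(\Gm)$ are cyclic.

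\emph{Sufficiency.} Below, $S$ denotes a non-abelian simple $p'$-group (so $p$ is odd if there is one), and $T$ a non-abelian simple group of order divisible by $p$. For each $S$ with $f(S)\ne0$ we choose epimorphisms $\Pi\onto S^n\rtimes X$, which we call \emph{blocks}. The induced map $\Pi\onto X$ is the \emph{top} of the block.
\begin{enumerate}
\item[(i)] If $p\le n=f(S)<\infty$, take one block onto the quasi-$p$ group $S\wr A_n$.
\item[(ii)] If $n=f(S)<p$ and $p$ divides $|\aut(S)|$, take one block onto the quasi-$p$ group $S^n\rtimes\bbz/p\bbz$, with a non-trivial diagonal action.
\item[(iii)] If $n=f(S)<p$ and $p\nmid|\aut(S)|$, take one block onto the $p'$-group $S\wr\bbz/n\bbz$. This group has a unique minimal normal subgroup, with cyclic quotient, so it has two generators \cite{lm}. By (c) and Theorem \ref{known}(2) it is a quotient of $\Pi$.
\item[(iv)] If $f(S)$ is infinite, take $f(S)$ blocks onto the quasi-$p$ group $S\wr\bbz/p\bbz$ whose tops have distinct kernels. This is possible because there are $m$ such blocks, and only finitely many with a given top.
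\end{enumerate}
By repeated use of Theorem \ref{known}(3), every countable product of finite quasi-$p$ groups is a quotient of $\Pi$. We choose the blocks in (i) and (ii) as coordinates of one epimorphism onto the product of their targets and of all the groups $T^{\aleph_0}$. Then, for each $T$, there are $m$ epimorphisms $\Pi\onto T$ which factor through no top.

Let $L'$ be the intersection of the kernels of all tops and of $\kappa$ distinct characters of order $p$. Then $\kappa(L')=\kappa$. A non-abelian simple quotient of a subdirect product factors through one of the factors, so the $m$ epimorphisms just mentioned map $L'$ onto $T$. Fix one of them, for one $T$, and let $L$ be its kernel in $L'$. Then $\kappa(L)=\kappa$, and $L$ has the following properties.
\begin{itemize}
\item For each $T$, there are still $m$ epimorphisms $\Pi\onto T$ which map $L$ onto $T$.
\item Each block maps $L$ onto $S^n$, since no finite quotient of $\Pi/L$ has $S$ as a composition factor. The coordinates give a $\Pi$-stable family of exactly $f(S)$ normal subgroups of $L$ with quotient $S$. In (iv), those from different blocks are distinct because their normalizers are the kernels of the tops.
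\item $r_\ell(L)\ne0$ for every prime $\ell$. To see this, apply Theorem \ref{key} to $L'\onto T$ and $V\rtimes T\onto T$, where $V$ is a non-trivial simple $\bbf_\ell[T]$-module. The group $L'_0$ maps onto $T$ because $A(L')$ is abelian.
\end{itemize}

Let $K\le L$ be the intersection of the above families, and of the kernels of all homomorphisms $L\to\bbz/\ell\bbz$ with $\ell\ne p$ and $f(\bbz/\ell\bbz)\ne0$. If $\kappa=m$, intersect also with $f(T)$ distinct kernels of restricted epimorphisms $L\onto T$ for each $T$, and with the kernels of all homomorphisms $L\to\bbz/p\bbz$ when $f(\bbz/p\bbz)\ne0$. The group $K$ is normal in $\Pi$. If $\kappa=m$, put $K_0=1$. If $\kappa<m$, let $K_0$ be the kernel of the maximal pro-$p'$ quotient of $K$; two applications of \eqref{upper} give $\kappa(K_0)=\kappa$.

Take $N$ as in Lemma \ref{suppl}. Since $K_0\le N\le L$, we have $\kappa(N)=\kappa$. Since $\Pi/L$ is not abelian, $A(N)=1$. The group $K_0$ has no non-trivial $p'$-quotient. So Lemmas \ref{suppl} and \ref{abelian} show that $N$ has the ranks prescribed by $f$ at all simple $p'$-groups, and at all simple groups if $\kappa=m$. If $\kappa<m$, the remaining ranks equal $m$ by the necessity of (b).
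\end{proof}

\begin{proof}[Proof of Corollaries \ref{same} and \ref{free}]
The proof of Theorem \ref{main}(1) shows that a group $N$ with $\kappa(N)=m$ and $A(N)=1$ is isomorphic to any normal subgroup with the same ranks of the free group of rank $m$. In Corollary \ref{same} these two conditions always hold, and Theorems \ref{range} and \ref{mel}(1) allow the same ranks. This proves Corollary \ref{same}.

If $N$ is free, it has rank $m$ by Lemma \ref{intrinsic}, so all its $S$-ranks are $m$. Conversely, these ranks force $\kappa(N)=m$ and $A(N)=1$ by Theorem \ref{range}, and then $N$ is isomorphic to the free group itself. Corollary \ref{free}(2) follows from Theorem \ref{main}(1), Theorem \ref{mel}(2) and Lemma \ref{intrinsic}.
\end{proof}

\begin{example}
Let $C\not\cong\bba^1$, and let $N$ be the kernel of the maximal pro-$p'$ quotient of $\Pi$. The Sylow $p$-subgroup of $\Pi/N$ is trivial, so $N$ lies in no $P_g(C)$. We have $\kappa(N)=\aleph_0$ and $A(N)=1$. Moreover $r_S(N)$ is $m$ if $p$ divides $|S|$, and $0$ otherwise. Hence the isomorphism class of $N$ depends only on $p$ and $m$, and not on the curve. It is that of a normal subgroup of a free profinite group exactly when $k$ is countable.
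\end{example}

\begin{example}\label{char}
Let $p$ be odd and $\chi(C)<0$. Let $S$ be one of the groups $A_5$, $\mathrm{PSL}_2(7)$, $\mathrm{Sz}(8)$ whose order is prime to $p$. By Theorem \ref{known}(2), $n=r_S(\Pi)$ is finite and non-zero. Let $K$ be the kernel of $\Pi\onto S^n$. Since $S^n$ is perfect, the normal subgroups $N$ with $NK=\Pi$ are closed under intersection. So there is a smallest one, $N$, and it is characteristic. It lies in every open normal subgroup with solvable quotient. Hence $N\le P_g(C)$ for all $g$, and $\Pi/N$ has an infinitely generated Sylow $p$-subgroup. By Lemma \ref{suppl}, $r_S(N)=n$.

The group $N$ is not isomorphic to a characteristic subgroup of a free profinite group $F$ of infinite rank. Otherwise the kernel of the action of $F$ on the quotient $S^n$ of $N$ would be a proper open characteristic subgroup of $F$. There is no such subgroup: it would contain all but finitely many elements of a basis, and hence, by permuting the basis, all of them.
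\end{example}

\begin{thebibliography}{SGA1}
\bibitem[ACV]{acv} D. Abramovich, A. Corti, A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).
\bibitem[BK]{bk} L. Bary-Soroker, M. Kumar, \emph{Subgroup structure of fundamental groups in positive characteristic}, arXiv:1106.6004.
\bibitem[FJ]{fj} M. Fried, M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.
\bibitem[Hn1]{hn1} D. Haran, \emph{Free subgroups of free profinite groups}, J. Group Theory 2 (1999).
\bibitem[Hn2]{hn2} D. Haran, \emph{Fundaments of epimorphisms of profinite groups}, arXiv:2509.11296.
\bibitem[Ha]{ha} D. Harbater, \emph{Patching and Galois theory}, in: Galois Groups and Fundamental Groups, MSRI Publ. 41, 2003.
\bibitem[HS]{hs} D. Harbater, K. Stevenson, \emph{Embedding problems and open subgroups}, arXiv:0912.1164.
\bibitem[Is]{is} I. M. Isaacs, \emph{Finite Group Theory}, Amer. Math. Soc., 2008.
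\bibitem[Ku1]{ku1} M. Kumar, \emph{Fundamental group in nonzero characteristic}, arXiv:math/0610093.
\bibitem[Ku2]{ku2} M. Kumar, \emph{The fundamental group of affine curves in positive characteristic}, arXiv:0903.4472.
\bibitem[Ku3]{ku3} M. Kumar, \emph{Embedding problems for open subgroups of the fundamental group}, arXiv:1409.1345.
\bibitem[Li]{li} Q. Liu, \emph{Stable reduction of finite covers of curves}, Compos. Math. 142 (2006).
\bibitem[LM]{lm} A. Lucchini, F. Menegazzo, \emph{Generators for finite groups with a unique minimal normal subgroup}, Rend. Sem. Mat. Univ. Padova 98 (1997).
\bibitem[PSZ]{psz} A. Pacheco, K. F. Stevenson, P. Zalesskii, \emph{Normal subgroups of the algebraic fundamental group of affine curves in positive characteristic}, arXiv:0710.5279.
\bibitem[Po]{po} F. Pop, \emph{\'Etale Galois covers of affine smooth curves}, Invent. Math. 120 (1995).
\bibitem[PS]{ps} R. Pries, K. Stevenson, \emph{A survey of Galois theory of curves in characteristic $p$}, arXiv:1004.2267.
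\bibitem[Ra]{ra} M. Raynaud, \emph{Caract\'eristique d'Euler--Poincar\'e d'un faisceau et cohomologie des vari\'et\'es ab\'eliennes}, S\'eminaire Bourbaki, exp. 286 (1965).
\bibitem[RZ]{rz} L. Ribes, P. Zalesskii, \emph{Profinite Groups}, Springer, 2000.
\bibitem[Sa]{sa} M. Sa\"{\i}di, \emph{Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes}, Compositio Math. 107 (1997).
\bibitem[SOS]{oss} T. Sekiguchi, F. Oort, N. Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
\bibitem[Se]{se} J.-P. Serre, \emph{Construction de rev\^etements \'etales de la droite affine en caract\'eristique $p$}, C. R. Acad. Sci. Paris 311 (1990).
\bibitem[SGA1]{sga} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem[Wi]{wi} H. Wielandt, \emph{Beziehungen zwischen den Fixpunktzahlen von Automorphismengruppen einer endlichen Gruppe}, Math. Z. 73 (1960).
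\end{thebibliography}
\end{document}
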